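\documentclass[twocolumn]{aastex63}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}[1][Proof]{\noindent\emph{#1.}\ }
\newcommand{\done}{\hfill$\square$\medskip}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\nh}{\hat n}
\newcommand{\Rot}{\mathcal R}
\shorttitle{Five polarization waveforms from strong lensing}

\begin{document}

\title{Measuring five arbitrary gravitational-wave polarization waveforms with strongly lensed signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An interferometer responds to five independent gravitational-wave polarizations, and strong lensing lets a rotating network see the same wave several times. Existing lensed polarization tests assume a waveform model and have been demonstrated on simulated systems. We determine exactly how many detectors and images are needed when the five waveforms are arbitrary and both the lens and the sky position are unknown. Let $N$ of the LIGO, Virgo and KAGRA detectors record $M\ge2$ images. If $M(N-1)\ge4$, we prove that the strains determine the five waveforms, the sky position, and the relative magnifications, delays and Morse phases. This holds for every nonzero signal, for almost all delays and source orientations. Two images in three detectors therefore suffice. If $M(N-1)\ge5$, uniqueness survives an arbitrary frequency-dependent amplification of each image, such as microlensing. Both thresholds are sharp: below them a purely tensor signal is exactly mimicked by one with nontensor modes. For two images in four detectors, in geometric optics, the reconstruction error falls as the inverse of the signal-to-noise ratio.
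\end{abstract}

\section{Introduction}\label{sec:intro}

The catalogs of the LIGO--Virgo--KAGRA Collaboration now support many tests of general relativity (GR), including tests of gravitational-wave (GW) polarization \citep{gwtc5}. They have also been searched for strongly lensed signals. None has been confidently identified, but a detection is plausible in the coming observing runs \citep{gwtc4,barsode}.

Metric theories of gravity allow six polarizations \citep{eardley}, of which interferometers can distinguish five. A short transient seen by at most four detectors cannot fix five unknown functions. Current tests therefore add assumptions. They use templates \citep[e.g.,][]{imam}, a known and favorable sky position \citep{hagihara}, a wavelet model with a restricted set of modes \citep{chatz}, or null streams in which all modes are combinations of one or two basis waveforms \citep{wong}.

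\citet{goyal} pointed out that lensed images act as extra detectors, because the Earth turns between their arrivals. They compared pure tensor, vector and scalar hypotheses. \citet{mh} treated a mixture of all five modes, and reported a measurement of their relative amplitudes for one simulated pair of Type-I images in four detectors, with a common inspiral template for the modes. \citet{heynen} built a joint null stream from several images to identify lensing, assuming tensor polarization. These works leave open whether the modes can be separated without a waveform model. Counting data streams does not settle this, since each image brings an unknown gain and delay, and an error in sky position shifts the streams against one another. Microlensing adds an unknown function of frequency, and is known to bias tests of GR \citep{mishra,kopty}.

In this work we answer the question with sharp thresholds, proved for the actual geometry of the four existing detectors. Compared with \citet{mh}, we remove the template, allow all image types, need one detector fewer, and cover every signal. With the same four detectors we can also allow arbitrary microlensing. Mathematically, the problem is related to blind gain calibration \citep{li} and to triangulation from several projective views \citep{rydell}. Those theories give uniqueness for generic signals and have no unknown delays. They do not cover a GR signal, which is not generic among five-mode signals.

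Section~\ref{sec:pol} describes the polarizations and Section~\ref{sec:lens} the lensed strain. Section~\ref{sec:pe} sets up the joint fit. The results are stated and proved in Section~\ref{sec:results} and discussed in Section~\ref{sec:disc}. Two appendices treat the network geometry and the noise. We set $c=1$.

\section{Nontensor Polarizations}\label{sec:pol}

A detector with unit arm vectors $\hat a,\hat b$ has the traceless response tensor $D=(\hat a\hat a-\hat b\hat b)/2$. It sees only the traceless part of the spatial metric perturbation. Let $\mathcal V$ be the five-dimensional space of complex symmetric traceless tensors. For a wave along $\hat z$ we use the basis
\begin{gather}
e_+=\hat x\hat x-\hat y\hat y,\qquad e_\times=\hat x\hat y+\hat y\hat x,\nonumber\\
e_x=\hat x\hat z+\hat z\hat x,\qquad e_y=\hat y\hat z+\hat z\hat y,\\
e_s=(2\hat z\hat z-\hat x\hat x-\hat y\hat y)/\sqrt3 .\nonumber
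\end{gather}
These are orthogonal and have equal norms. The breathing and longitudinal modes enter only through $h_s=(h_l-h_b)/\sqrt3$. In equatorial coordinates the wave is
\begin{equation}\label{eq:H}
H(f)=\Rot\cdot h(f),\qquad h(f)=\sum_A h_A(f)\,e_A ,
\end{equation}
where the rotation $\Rot\in SO(3)$ encodes the sky position and the polarization angle. We call $\Rot$ the orientation. The propagation direction is $\nh=\Rot\hat z$. The $h_A$ are arbitrary continuous functions on a band $B=[f_{\min},f_{\max}]$ with $f_{\min}>0$.

Knowing $\nh$ and $H$ gives all five $h_A$, once transverse axes are chosen. The wave is purely tensor exactly when $H\nh=0$. A nonzero element of $\mathcal V$ annihilates at most one real axis, since otherwise it would be a multiple of $\hat e\hat e$ for a real unit vector $\hat e$, and so have a trace.

We use components adapted to the Earth's axis:
\begin{gather}
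u=D_{xx}-D_{yy}+2iD_{xy},\quad v=2(D_{xz}+iD_{yz}),\nonumber\\
s=\sqrt3D_{zz},\quad (D_2,\dots,D_{-2})=(u,v,s,\bar v,\bar u).
\end{gather}
The coordinates $p_m$ of $p\in\mathcal V$ are defined by $D^{ij}p_{ij}=\sum_mD_mp_m$. Turning the detector by $\phi$ about $\hat z$ sends $D_m$ to $D_me^{im\phi}$, which gives the familiar sidereal harmonics \citep{jks}.

A circularly polarized tensor wave, such as that of a face-on binary, has polarization $\ell\ell$ with $\ell\cdot\ell=0$. Up to scale, all such waves are given by
\begin{gather}
\ell(\zeta)=(\hat x+i\hat y)+2\zeta\hat z-\zeta^2(\hat x-i\hat y),\nonumber\\
p(\zeta)=\ell(\zeta)\ell(\zeta)=(1,2\zeta,2\sqrt3\zeta^2,-2\zeta^3,\zeta^4),
\end{gather}
with $\zeta$ on the Riemann sphere and $p(\infty)=(0,0,0,0,1)$. The $p(\zeta)$ span $\mathcal V$.

\section{Strong Gravitational Wave Lensing}\label{sec:lens}

Let image $k=1,\dots,M$ arrive at sidereal phase $\phi_k$. Detector $I=1,\dots,N$ is then at $x_{Ik}=R_z(\phi_k)x_I$, and its strain is
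\begin{gather}
d_{Ik}(f)=a_k(f)\,e^{-2\pi if\nh\cdot x_{Ik}}\,F_{Ik}H(f),\label{eq:strain}\\
F_{Ik}\,p=\sum_{m=-2}^2D_{Im}e^{im\phi_k}p_m .\label{eq:F}
\end{gather}
We write $F$ for the $NM\times5$ matrix with rows $F_{Ik}$, and $F_k$ for its block from image $k$. This matrix does not depend on the sky position.

Equation~\eqref{eq:strain} rests on the same assumptions as \citet{goyal} and \citet{mh}. The images share a direction, all modes travel at the speed of light, and the lens acts equally on all modes. The arms are short compared with the wavelength, and the antenna patterns are constant during an image. We take the $\phi_k$ as known from the trigger times. The precise delays remain unknown.

A factor common to all images cannot be told apart from the source waveform, so we absorb it and set $a_1=1$. We consider two classes of amplification factor $a_k$.

In \emph{geometric optics} \citep{tn,dai},
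\begin{equation}
a_k(f)=\sqrt{\mu_k}\,e^{-i\pi n_k/2}\,e^{-2\pi if\Delta t_k}.
\end{equation}
Here $\mu_k>0$, $\Delta t_k$ and $n_k\in\mathbb Z/4$ are the magnification, delay and Morse index relative to the first image.

In the \emph{general class}, each $a_k$ with $k\ge2$ is any continuous function on $B$ without zeros. This allows microlensing with no model of the microlenses.

\section{Joint Parameter Estimation}\label{sec:pe}

A model consists of a direction $\nh$, a continuous $H$, and factors $a_2,\dots,a_M$. We call it \emph{identifiable} if every model of the same class with the same strains has the same $\nh$, the same $H$, and the same $a_k(f)$ wherever $H(f)\ne0$.

Suppose $F$ has rank five, and let $C$ be an $(NM-5)\times NM$ matrix whose kernel is the range of $F$. Put $\Lambda=\diag(a_ke^{-2\pi if\nh\cdot x_{Ik}})$. Trial values of $\nh$ and $a_k$ fit the strains exactly when
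\begin{equation}\label{eq:null}
C\Lambda^{-1}d=0,\qquad\text{and then}\qquad H=F^+\Lambda^{-1}d,
\end{equation}
where $F^+$ is the pseudoinverse. This is the null-stream construction of \citet{gt}, applied to several images as in \citet{heynen}, but with all five modes projected out. The question is whether Equation~\eqref{eq:null} has false solutions.

Let a second, primed model give the same strains. Then
\begin{equation}\label{eq:two}
F_{Ik}H'(f)=b_k(f)\,e^{2\pi if\tau_{Ik}}F_{Ik}H(f),
\end{equation}
with $b_k=a_k/a_k'$ and $\tau_{Ik}=(\nh'-\nh)\cdot x_{Ik}$. In geometric optics we may add $\Delta t_k'-\Delta t_k$ to $\tau_{Ik}$, which makes the $b_k$ constant.

Let $C_{Ik}$ be the columns of $C$, and let $U_\tau(f,p)$ be the $(NM-5)\times M$ matrix whose $k$th column is
\begin{equation}
\sum_I C_{Ik}\,e^{2\pi if\tau_{Ik}}F_{Ik}\,p .
\end{equation}
Equation~\eqref{eq:two} has a solution $H'$ exactly when
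\begin{equation}\label{eq:U}
U_\tau(f,H(f))\,b(f)=0 .
\end{equation}

Write $U(p)$ for this matrix when $\tau=0$ or $f=0$. Since $CF=0$, it annihilates $\mathbf 1=(1,\dots,1)$. We call $p$ \emph{rigid} if $U(p)$ has rank $M-1$, so that $\mathbf 1$ spans its kernel. We call $\tau$ \emph{uneven} if $\tau_{Ik}\ne\tau_{Jk}$ for some $I,J,k$.

\section{Results}\label{sec:results}

We label LIGO Hanford, LIGO Livingston, Virgo and KAGRA by H, L, V and K.

\begin{theorem}\label{thm:main}
Let any $N$ of these detectors record $M\ge2$ images. Exclude a fixed set of phases $(\phi_1,\dots,\phi_M)$ of measure zero; for $M=2$, exclude only finitely many values of $\phi_2-\phi_1$. Let the $h_A$ be any five continuous functions, not all identically zero. Then the following hold for almost every orientation $\Rot$.

(i) If $M(N-1)\ge4$, the model is identifiable in geometric optics, whatever the magnifications and Morse indices.

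(ii) If $M(N-1)\ge5$, the model is identifiable in the general class, whatever the $a_k$.

(iii) Let the signal be a tensor wave of fixed polarization, $H=p\,w(f)$, lensed in geometric optics. If $M(N-1)\le3$, a geometric-optics model with nonzero nontensor modes gives the same strains. If $M(N-1)=4$, a model of the general class does so.
\end{theorem}

The least numbers of images needed are thus:
\begin{center}
\begin{tabular}{lccc}
\hline
Number of detectors & 2 & 3 & 4\\
\hline
Geometric optics & 4 & 2 & 2\\
General amplification & 5 & 3 & 2\\
\hline
\end{tabular}
\end{center}

The proof has three steps. We show that circular polarization is the worst case, and that only countably many timing errors need to be considered. We then rule out timing errors for circular polarization.

\subsection{Two reductions}

The first lemma is an elementary form of the fact that every projective orbit of an irreducible representation of a complex semisimple group has the highest-weight orbit in its closure \citep[cf.][]{borel}.

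\begin{lemma}\label{lem:circ}
Let $P(p_1,\dots,p_r;x)$ be a polynomial that is homogeneous in each $p_i\in\mathcal V$ and in $x\in\mathbb C^3$. Suppose $P(p(\zeta),\dots,p(\zeta);\ell(\zeta))\ne0$ for some $\zeta$. Then for any nonzero $q_1,\dots,q_r\in\mathcal V$,
$$P(\Rot\cdot q_1,\dots,\Rot\cdot q_r;\Rot\hat z)\ne0$$
for almost every $\Rot$.
\end{lemma}

\pf The expression is real analytic on the connected group $SO(3)$, so we need only show that it is not identically zero. Suppose it is, and put $\Rot=\Rot_1R_z(\vartheta)\Rot_2$.

The rotation $R_z(\vartheta)$ multiplies $p_m$ by $e^{-im\vartheta}$, and multiplies the $\ell(0)$ component $x_+$ of a vector by $e^{-i\vartheta}$. The expression is thus a Laurent polynomial in $e^{i\vartheta}$. If $\nu_i$ and $\nu$ are the degrees of $P$, the coefficient of the most negative possible power is
\begin{multline*}
(\Rot_2\hat z)_+^{\nu}\prod_i(\Rot_2\cdot q_i)_2^{\nu_i}\\
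\times P(\Rot_1\cdot p(0),\dots,\Rot_1\cdot p(0);\Rot_1\ell(0)).
\end{multline*}
The rotations of a nonzero element span $\mathcal V$, and likewise $\mathbb C^3$, because these representations are irreducible. Each factor on the first line is therefore a nonzero analytic function of $\Rot_2$, and some $\Rot_2$ makes them all nonzero. So the last factor vanishes for every $\Rot_1$. But $\Rot_1\ell(0)$ runs over all $\ell(\zeta)$ up to scale, which contradicts the hypothesis. \done

Lemma~\ref{lem:circ} discards a null set of orientations for each false solution, and there is a continuum of possible timing errors. The next lemma deals with this.

Let $\mathcal E$ be the ring of finite sums $\sum_j\gamma_je^{2\pi if\tau_j}$ with $\gamma_j\in\mathbb C$ and $\tau_j\in\mathbb R$. Distinct exponentials are linearly independent. Hence a $\mathbb Q$-linear map $\Pi:\mathbb R\to\mathbb R$ induces a ring homomorphism of $\mathcal E$, by $\tau_j\mapsto\Pi(\tau_j)$.

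\begin{lemma}\label{lem:count}
Let $w_1,\dots,w_r$ be continuous on $B$. There is a nonzero countable $\mathbb Q$-subspace $\Gamma\subset\mathbb R$ with the following property. If $\sum_iE_iw_i=0$ on $B$ with $E_i\in\mathcal E$, then $\sum_i\Pi(E_i)w_i=0$ on $B$ for every $\mathbb Q$-linear projection $\Pi$ of $\mathbb R$ onto $\Gamma$.
\end{lemma}

\pf Choose a maximal subfamily $\{w_j\}_{j\in S}$ that is linearly independent over $\mathcal E$. Clearing denominators gives $Q\ne0$ and $Q_{ij}$ in $\mathcal E$ with $Qw_i=\sum_{j\in S}Q_{ij}w_j$ for all $i$. Let $\Gamma$ be spanned by the exponents in the $Q_{ij}$ and one nonzero number.

If $\sum_iE_iw_i=0$, independence gives $\sum_iE_iQ_{ij}=0$ for each $j$. Since $\Pi$ fixes $Q_{ij}$, also $\sum_i\Pi(E_i)Q_{ij}=0$. Hence $Q\sum_i\Pi(E_i)w_i=0$. The zeros of $Q$ are isolated, so the sum vanishes by continuity. \done

\subsection{Circularly polarized signals}

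Any configuration that meets a threshold contains a minimal one. For part (i) these are $(N,M)=(3,2)$ and $(2,4)$. For part (ii) they are $(4,2)$, $(3,3)$ and $(2,5)$. All that we need from the detector geometry is the following, proved in Appendix~\ref{app:geo}.

\begin{lemma}\label{lem:geo}
Outside a set of phases as in Theorem~\ref{thm:main}, the five minimal configurations have these properties.

(a) $F$ has rank five, and $C\diag(\lambda)F=0$ only if all entries of $\lambda\in\mathbb C^{NM}$ are equal. This also holds for $(2,3)$.

(b) The baselines $x_{Ik}-x_{Jk}$ span $\mathbb R^3$.

(c) For $(3,2)$ and $(2,4)$, $p(\zeta)$ is rigid for all but finitely many $\zeta$. For the other three it is rigid on the whole Riemann sphere.
\end{lemma}

\begin{lemma}\label{lem:time}
Let $\tau$ be uneven.

(a) For $(3,2)$ and $(2,4)$, there is a $\zeta$ such that no constant $b\ne0$ satisfies $U_\tau(f,p(\zeta))b=0$ on an interval of $f$.

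(b) For $(4,2)$, $(3,3)$ and $(2,5)$, there is a $\zeta$ such that $U_\tau(f,p(\zeta))$ has rank $M$ except at isolated $f$.
\end{lemma}

\pf The matrix $U_\tau(f,p)$ is entire in $f$, and
\begin{equation}\label{eq:taylor}
U_\tau(f,p)\mathbf 1=2\pi if\,C\diag(\tau)Fp+O(f^2).
\end{equation}

(a) By Lemma~\ref{lem:geo}(a), $C\diag(\tau)F\ne0$. The $p(\zeta)$ span $\mathcal V$, so $C\diag(\tau)Fp(\zeta)$ is a nonzero polynomial in $\zeta$. Choose $\zeta$ where it is nonzero and $p(\zeta)$ is rigid. A relation on an interval holds for all $f$. At $f=0$ it forces $b\propto\mathbf 1$, and Equation~\eqref{eq:taylor} then forces $b=0$.

(b) Otherwise all $M\times M$ minors vanish for all $f$ and $\zeta$. Replace the first column by the sum of the columns, divide it by $f$, and let $f\to0$. This shows that $C\diag(\tau)Fp(\zeta)$ and the last $M-1$ columns $U_k$ of $U(p(\zeta))$ are dependent. Those columns are independent by rigidity, so
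$$C\diag(\tau)Fp(\zeta)=\sum_{k\ge2}\beta_k(\zeta)\,U_k(p(\zeta))$$
with unique coefficients $\beta_k$.

The $\beta_k$ are holomorphic by Cramer's rule, and do not change when $p(\zeta)$ is rescaled. They are therefore holomorphic on the whole Riemann sphere, and so constant. As the $p(\zeta)$ span $\mathcal V$, we get $C\diag(\tau_{Ik}-\beta_k)F=0$ with $\beta_1=0$. By Lemma~\ref{lem:geo}(a), $\tau_{Ik}$ does not depend on $I$. This contradicts unevenness. \done

\subsection{Uniqueness}

\pf[Proof of Theorem~\ref{thm:main}(i) and (ii)] First take a minimal configuration. Let $J\subset B$ be an interval on which $h$ has no zero. Apply Lemma~\ref{lem:count} to the monomials of degree $1$ and $M$ in the $h_A$. The resulting $\Gamma$ does not depend on $\Rot$.

\emph{The null set.} Fix an uneven $\tau\in\Gamma^{NM}$.

In case (ii), Lemma~\ref{lem:time}(b) gives $f_1\in J$ and an $M\times M$ minor of $U_\tau(f_1,p)$ that is nonzero at some $p(\zeta)$. By Lemma~\ref{lem:circ}, $U_\tau(f_1,H(f_1))$ has rank $M$ for almost every $\Rot$.

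In case (i), Lemma~\ref{lem:time}(a) gives $f_1,\dots,f_r\in J$ such that the matrices $U_\tau(f_i,p(\zeta))$, stacked vertically, have rank $M$. A minor of the stack of the $U_\tau(f_i,p_i)$ is homogeneous in each $p_i$. By Lemma~\ref{lem:circ}, the stack of the $U_\tau(f_i,H(f_i))$ has rank $M$ for almost every $\Rot$.

Discard the exceptional orientations for each of the countably many $\tau$. Discard also those for which $H(f)$ is not rigid at some rational $f$ with $h(f)\ne0$. These form a null set by Lemmas~\ref{lem:circ} and \ref{lem:geo}(c), applied to a minor of $U$ of order $M-1$.

\emph{The direction.} Take any remaining $\Rot$, and suppose a second model has $\nh'\ne\nh$. By Lemma~\ref{lem:geo}(b) its $\tau$ is uneven, so some difference $\sigma=\tau_{Ik}-\tau_{I'k}$ is nonzero. Choose a projection $\Pi$ onto $\Gamma$ with $\Pi(\sigma)\ne0$. This is automatic if $\sigma\in\Gamma$, and otherwise $\Pi(\sigma)$ can be assigned freely. Then $\Pi(\tau)\in\Gamma^{NM}$ is uneven.

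In case (i), Equation~\eqref{eq:U} with constant $b$ is a set of $\mathcal E$-linear relations among the $h_A$. In case (ii), it makes all $M\times M$ minors of $U_\tau(f,H(f))$ vanish, and these are $\mathcal E$-linear relations among monomials of degree $M$. By Lemma~\ref{lem:count}, the same relations hold with $\Pi(\tau)$ in place of $\tau$. This was excluded above, so $\nh'=\nh$.

\emph{The lens and the waveforms.} Equation~\eqref{eq:U} now reads $U(H(f))b(f)=0$, with $b_k=a_k/a'_k$ and $b_1=1$. Rigidity gives $b=\mathbf 1$ at rational $f$ with $H(f)\ne0$. Continuity extends this to all $f$ with $H(f)\ne0$. Thus $FH'=FH$ throughout $B$, and $H'=H$.

For a larger configuration, a minimal subset containing the first image fixes $\nh$ and $H$. Each further image then gives $a_k(f)$ wherever $F_kH(f)\ne0$. By Lemma~\ref{lem:circ}, for almost every $\Rot$ this includes all rational $f$ with $H(f)\ne0$, and continuity gives the rest. \done

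\subsection{Below the thresholds}

\pf[Proof of Theorem~\ref{thm:main}(iii)] There are four cases.

\emph{$N=1$.} Any change of $\nh$ is absorbed in the delays and a time shift of $H$. For $\nh'\ne\pm\nh$ we have $p\nh'\ne0$, so the new model is not purely tensor.

\emph{$(N,M)=(2,2)$.} Since $F$ has four rows, it annihilates some $q\ne0$. The wave $(p+q)w$ gives the same strains, and $q\nh\ne0$ for almost every $\nh$.

\emph{$(N,M)=(2,3)$.} Here $U(p)=(z_1,z_2,z_3)$ is a single row with zero sum. We seek $b_k$, not all equal, each real or imaginary and nonzero, with $\sum_kb_kz_k=0$.

If the $z_k$ lie on one real line, the real solutions form a space of dimension at least two, and we take one near $\mathbf 1$. Otherwise the $z_k$ are the sides of a triangle. Call a longest side $z_3$, put $b_3=i$, and solve for real $b_1,b_2$. Neither vanishes, because neither $z_1$ nor $z_2$ is perpendicular to $z_3$.

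After dividing by the first image's coefficient, $a_k'=a_k/b_k$ is a geometric-optics factor. Equation~\eqref{eq:two} gives $p'$ with $F_kp'=b_kF_kp$.

The tensor modes along $\nh$ are spanned by some $p(\zeta)$ and its conjugate. So $F_k$ is injective on them unless $F_{1k}p(\zeta)/F_{2k}p(\zeta)$ is real or infinite. This ratio is a nonconstant rational function of $\zeta$, so the exceptions have measure zero. If $p'$ were purely tensor, injectivity would give $p'=b_kp$ for every $k$, which is impossible.

\emph{$M(N-1)=4$.} Now $U$ has $M-1$ rows, and $p$ is rigid for almost every $\Rot$. Take $\nh'\ne\nh$ close to $\nh$. Then $U_\tau(f,p)$ is close to $U(p)$ for $0\le f\le f_{\max}$, so its last $M-1$ columns form an invertible matrix. Equation~\eqref{eq:U} has an analytic solution $b(f)$ close to $\mathbf 1$, with $b_1=1$ and $b(0)=\mathbf 1$.

Equation~\eqref{eq:two} gives $H'=p'(f)w(f)$, with $p'$ analytic and $p'(0)=p$. Since $p\nh'\ne0$, the vector $p'(f)\nh'$ vanishes only at isolated frequencies. So $H'$ has nontensor modes. \done

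\subsection{Noise}

Work in geometric optics, and let $\theta$ collect $\nh$ and the lens parameters. Restrict trial values $\theta'$ to a compact set with the true $\theta$ in its interior. Let $\|\cdot\|$ be the $L^2$ norm on $B$.

\begin{theorem}\label{thm:noise}
Under the conditions of Theorem~\ref{thm:main}(i), there are $\gamma\in(0,1]$ and $c_0$ such that every model with $\|d'-d\|\le\eta\|d\|$ and $\eta\le1$ obeys
\begin{equation}\label{eq:stab}
|\theta'-\theta|+\frac{\|H'-H\|}{\|H\|}\le c_0\,\eta^\gamma .
\end{equation}
The constants do not depend on the overall signal amplitude. Moreover:

(a) For two images in HLVK, one may take $\gamma=1$ for almost every orientation and all but finitely many $\phi_2-\phi_1$.

(b) For two images in three detectors and a signal of fixed polarization, no $\gamma>1/2$ is possible.
\end{theorem}

The proof is in Appendix~\ref{app:noise}. A model that fits noisy data at least as well as the true one has $\|d'-d\|$ at most twice the norm of the in-band noise in the analyzed segments. For a loud pair in HLVK, the errors in all five waveforms, the position and the lens parameters are therefore $O(1/\rho)$, where $\rho$ is the signal-to-noise ratio.

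The linear step of the reconstruction can be bounded explicitly. Take HLVK with a delay of six sidereal hours, essentially the example of \citet{mh}. Let $\mu_2\ge1$, and let the detectors have independent noise with a common power spectrum $S(f)$. With $\theta$ held at its true value, the least-squares estimate of each $h_A$ has a noise spectrum below $4S(f)$, at every sky position (Appendix~\ref{app:noise}).

\section{Discussion}\label{sec:disc}

We have shown that a lensed pair in three detectors determines all five polarization waveforms, with no emission model, lens model or electromagnetic counterpart. A fourth detector has two further benefits. It makes the error linear in the noise in geometric optics. It also prevents polarization-independent microlensing from exactly imitating nontensor modes, which can happen with three detectors and an unknown position. The two LIGO detectors alone need four images. Their failure with two images would persist however they were aligned.

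The quantities determined are the waveforms that arrive at the Earth. In the model of \citet{mh}, the amplitude fractions $\epsilon_A$, inclination $\iota$ and distance $D_{\rm obs}$ enter through the five products $\epsilon_Ag_A(\iota)/D_{\rm obs}$, where $g_A$ is the angular emission pattern. These products are contained in the $h_A$. Separating them into those six free parameters needs further assumptions about the source.

Equation~\eqref{eq:F} also settles a point raised by \citet{ka}, who reconstructed five periodic waveforms from a known pulsar with one rotating detector. They found numerically that their normal matrix is nonsingular over the whole sky, and noted that a proof was missing. For one detector at five distinct phases, $F$ is a Vandermonde matrix multiplied by diagonal matrices. It is invertible whenever $u,v,s\ne0$, which holds at all four sites.

Our results have limits. They establish uniqueness and convergence rates, and we report no simulations. The constant $c_0$ depends on the signal and may be large near the exceptional orientations and delays, so we do not predict the signal-to-noise ratio needed for a given precision. The two scalar modes remain degenerate. Lenses that mix polarizations, and modes that travel at different speeds, lie outside Equation~\eqref{eq:strain}.

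\appendix

\section{Network Geometry}\label{app:geo}

The standard Earth-fixed arm directions and positions \citep{abcf,lal} are as follows, with positions in units of $10^3$~km.
\begin{center}
\begin{tabular}{cccc}
\hline
 & $\hat a$ & $\hat b$ & $x_I$\\
\hline
H & $(-0.2239,0.7998,0.5569)$ & $(-0.9140,0.0261,-0.4049)$ & $(-2.161,-3.835,4.600)$\\
L & $(-0.9546,-0.1416,-0.2622)$ & $(0.2977,-0.4879,-0.8205)$ & $(-0.074,-5.496,3.224)$\\
V & $(-0.7005,0.2085,0.6826)$ & $(-0.0538,-0.9691,0.2408)$ & $(4.546,0.843,4.379)$\\
K & $(-0.3759,-0.8362,0.3994)$ & $(0.7164,0.0111,0.6976)$ & $(-3.777,3.485,3.765)$\\
\hline
\end{tabular}
\end{center}
Direct substitution gives
\begin{center}
\begin{tabular}{cccccccc}
\hline
 & $u$ & $v$ & $s$ & $|v/u|$ & $|s/u|$ & $\arg u \bmod 180^\circ$ & $|(\hat a\pm\hat b)_z|$\\
\hline
H & $-0.7121-0.1552i$ & $-0.4948+0.4560i$ & $0.1266$ & 0.92 & 0.17 & $12^\circ$ & 0.152, 0.962\\
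L & $0.5203+0.2804i$ & $0.4946-0.3632i$ & $-0.5236$ & 1.04 & 0.89 & $28^\circ$ & 1.083, 0.558\\
V & $0.6917-0.1982i$ & $-0.4652+0.3757i$ & $0.3533$ & 0.83 & 0.49 & $-16^\circ$ & 0.923, 0.442\\
K & $-0.5355+0.3063i$ & $-0.6499-0.3417i$ & $-0.2832$ & 1.19 & 0.46 & $-30^\circ$ & 1.097, 0.298\\
\hline
\end{tabular}
\end{center}
We use four facts. Each holds with a margin well above the rounding error.

\textbf{G1.} Every $D_{Im}$ is nonzero. For each $m\ne2$, the four ratios $D_{Im}/u_I$ are distinct.

\textbf{G2.} The leading minors are nonzero. For the pairs HL, HV, HK, LV, LK and VK, $\det(u,v)$ equals
$$-0.02+0.08i,\quad 0.64-0.61i,\quad 0.28+0.74i,\quad -0.62+0.41i,\quad -0.09-0.71i,\quad -0.65+0.24i .$$
For HLV, HLK, HVK and LVK, $\det(u,v,s)$ equals
$$0.25-0.24i,\quad 0.14+0.27i,\quad -0.36-0.06i,\quad 0.55+0.01i .$$
For HLVK, $\det(u,v,s,\bar u)=-0.07-0.18i$.

\textbf{G3.} The quartics $y_I(\zeta)=\sum_mD_{Im}p_m(\zeta)=\frac12[(\hat a+\hat b)\cdot\ell(\zeta)][(\hat a-\hat b)\cdot\ell(\zeta)]$ have no pairwise common roots. Indeed, $\ell(\zeta)$ is orthogonal to only one real axis, and the last column of the table shows that the eight bisector axes are distinct. In particular $F_kp(\zeta)\ne0$ whenever $N\ge2$.

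\textbf{G4.} No three sites are collinear, and no baseline is parallel or perpendicular to $\hat z$.

\medskip
\pf[Proof of Lemma~\ref{lem:geo}(a)] Take the six rows from three detectors in two images, or from two detectors in three images. Delete any one row. The other five form blocks by image, which we order to have sizes $(3,2)$ or $(2,1,2)$.

Expand the determinant along these blocks. One term assigns the columns $m=2,1,0,-1,-2$ to the blocks in order. No other term has the same dependence on the phases, because this assignment uniquely maximizes the sum of $m$ in the first block and minimizes it in the last. Up to sign, its coefficient is $\det(u,v,s)\,\overline{\det(u,v)}$ or $\det(u,v)\,s\,\overline{\det(u,v)}$, with each factor taken in its own block. This is nonzero by G1 and G2.

The determinant is thus a nonzero trigonometric polynomial, which for two images depends only on $\phi_2-\phi_1$. Exclude the zeros of all these determinants. Then $F$ has rank five, and each such set of six rows obeys a relation $\sum_jc_jF_j=0$ that is unique up to scale and has every $c_j\ne0$.

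If $C\diag(\lambda)F=0$, then $\diag(\lambda)F=FL$ for some matrix $L$. Hence $\sum_jc_j\lambda_jF_j=0$, and $\lambda$ is constant on the six rows. Any two rows of $F$ are linked by overlapping sets of this kind, so $\lambda$ is constant. \done

\pf[Proof of Lemma~\ref{lem:geo}(b)] Exclude phase differences $0$ and $\pi$. For $N\ge3$, the baselines of three sites span a plane whose normal is not along $\hat z$, by G4. The second image turns this into a different plane. For $N=2$, three images give three distinct points on a circle, in a plane that misses the origin. These span $\mathbb R^3$. \done

\pf[Proof of Lemma~\ref{lem:geo}(c)] Define
$$\kappa(\zeta)=\dim\{q\in\mathcal V:\ F_kq\in\mathbb C\,F_kp(\zeta)\text{ for all }k\}.$$
Since $F$ is injective and $F_kp(\zeta)\ne0$, the relation $F_kq=b_kF_kp(\zeta)$ matches this space with the kernel of $U(p(\zeta))$. Rigidity therefore means $\kappa=1$. If it holds at one $\zeta$, it holds at all but finitely many, because the minors of $U$ are polynomials.

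\emph{Claim.} If $\kappa(\zeta)>1$, adding an image lowers $\kappa(\zeta)$, except for finitely many values of the new phase $\phi$.

To see this, take $q$ in the above space and suppose it survives for infinitely many $\phi$. With $z=e^{i\phi}$, put
$$Y_I(z)=\sum_mD_{Im}p_m(\zeta)z^{m+2},\qquad Q_I(z)=\sum_mD_{Im}q_mz^{m+2}.$$
Then $Y_IQ_J=Y_JQ_I$ identically, for two detectors $I\ne J$.

For $\zeta\ne0,\infty$, the polynomials $Y_I=z^4y_I(\zeta/z)$ and $Y_J$ have degree four and are coprime, by G1 and G3. So $Q_I$ is a constant multiple of $Y_I$, and $q\propto p(\zeta)$ by G1. For $\zeta=0$ the identity reads $Q_I/u_I=Q_J/u_J$, and G1 gives $q_m=0$ for $m\ne2$. The case $\zeta=\infty$ is its complex conjugate. Only multiples of $p(\zeta)$ can survive, which proves the claim.

\emph{Three detectors.} For $(3,2)$, $U(p)$ is a single row of two linear forms, which are nonzero because all $c_j\ne0$ and the detector tensors are independent. So $\kappa=1$ except at finitely many $\zeta$, where $\kappa=2$. Applying the claim at those points gives $\kappa=1$ everywhere for $(3,3)$.

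\emph{Two detectors.} For $(2,3)$, $U(p)$ is a single nonzero row of three linear forms. So $\kappa=2$ except at finitely many $\zeta$, where $\kappa=3$. Apply the claim at those points and at one other. For $(2,4)$ we then have $\kappa\le2$ everywhere, and $\kappa=1$ at all but finitely many points. Applying the claim at the remaining points gives $\kappa=1$ everywhere for $(2,5)$.

Each step excludes finitely many values of the new phase for given earlier phases. The excluded phases therefore have measure zero.

\emph{Four detectors.} By G2, the kernel of $F_k$ is spanned by one real tensor $B_k$, and $B_2$ is $B_1$ turned by $\phi_2-\phi_1$. If $p=p(\zeta)$ is not rigid, then $U(p)=0$, so there is a $q$ with $F_1q=F_1p$ and $F_2q=0$. Thus $p=(p-q)+q$ lies in the span of $B_1$ and $B_2$. So does $\bar p$, and hence $p$ and $\bar p$ span this plane.

Both $p$ and $\bar p$ annihilate the real axis orthogonal to $\ell(\zeta)$, so $B_1$ and $B_2$ do too. Each $B_k$ annihilates at most one axis, so this axis is preserved by the rotation through $\phi_2-\phi_1\ne0,\pi$. It must be $\hat z$. Then $B_1$ has only $m=\pm2$ components, and $F_1B_1=0$ makes $\bar u_I/u_I$ independent of $I$. This contradicts G1. \done

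\section{Stability Against Noise}\label{app:noise}

\pf[Proof of Theorem~\ref{thm:noise}] Normalize $\|d\|=1$, and put $r(\theta')=\|C\Lambda_{\theta'}^{-1}d\|$. By Equation~\eqref{eq:null} and Theorem~\ref{thm:main}, $r$ vanishes only at $\theta$. For each choice of Morse indices, $r^2$ is real analytic.

The \L ojasiewicz inequality \citep{loj} states that near an isolated zero, the modulus of a real analytic function is at least a positive constant times a power of the distance to that zero. With compactness, it gives $|\theta'-\theta|\le c_1r(\theta')^\gamma$ for some $\gamma\in(0,1]$.

Any model satisfies $C\Lambda_{\theta'}^{-1}d'=0$, so $r(\theta')\le c_2\eta$. Finally,
$$H'-H=F^+\big[\Lambda_{\theta'}^{-1}(d'-d)+(\Lambda_{\theta'}^{-1}-\Lambda_\theta^{-1})d\big]$$
has norm at most $c_3(\eta+|\theta'-\theta|)$. This proves Equation~\eqref{eq:stab}.

(a) It suffices to show that the derivative of $\theta'\mapsto C\Lambda_{\theta'}^{-1}d$ at $\theta$ is injective, for then $r\ge c_4|\theta'-\theta|$. Fix $f_1\in B$ with $h(f_1)\ne0$, and put $p=H(f_1)$. A vector in the kernel of the derivative gives $q\in\mathcal V$ with
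\begin{equation}\label{eq:lin}
F_{Ik}\,q=(\beta_k+\omega\cdot x_{Ik})\,F_{Ik}\,p,\qquad \omega\cdot\nh=0 .
\end{equation}
Here $\beta_1=0$, $\beta_2=-\frac12\delta\ln\mu_2+2\pi if_1\,\delta\Delta t_2$, and $\omega=2\pi if_1\,\delta\nh$.

Regard these as nine linear equations for the nine complex unknowns $(q,\beta_2,\omega)$. Their determinant is homogeneous in $p$ and in $\nh$. By Lemma~\ref{lem:circ}, we need only show that it is nonzero at $p=p(0)$, $\nh=\ell(0)$.

There $\omega=\omega_1\ell(0)+\omega_0\hat z$. Write $\xi_I=(x_I)_x+i(x_I)_y$ and $z_I=(x_I)_z$. Dividing Equation~\eqref{eq:lin} by $u_Ie^{2i\phi_k}$ gives
$$q_2-\beta_k-\omega_1\xi_Ie^{i\phi_k}-\omega_0z_I+\sum_{m\le1}\frac{D_{Im}}{u_I}\,e^{i(m-2)\phi_k}q_m=0 .$$
Within each image, subtract the first detector's equation. This removes $q_2$ and $\beta_2$, and leaves a $6\times6$ system whose columns carry the factors $e^{il\phi_k}$ with $l=1,0,\dots,-4$.

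In the block expansion of its determinant, the highest power of $e^{i\phi_2}$ comes from a single term. Up to sign and a phase, its coefficient is
$$\det(1,\xi,z,v/u)\ \det(1,s/u,\bar v/u,\bar u/u).$$
The first factor is approximately $-4+37i$ from the tables. The second equals $\pm\overline{\det(u,v,s,\bar u)}/\prod_Iu_I$, which is nonzero by G2. The determinant therefore vanishes for only finitely many $\phi_2-\phi_1$. Otherwise $\beta_2=0$ and $\omega=0$, so the kernel is trivial.

(b) Here $C$ has one row. Let $H=p\,w(f)$, and vary only $\nh$ and $\Delta t_2$. Then
$$C\Lambda_{\theta'}^{-1}d=w(f)\,\big[2\pi if\,C\diag(\tau)Fp+O(|\theta'-\theta|^2)\big].$$
The first-order term defines a real linear map from three parameters to $\mathbb C$, so it has a kernel. Along that direction $r=O(|\theta'-\theta|^2)$. The model with $H'=F^+\Lambda_{\theta'}^{-1}d$ then has misfit $O(|\theta'-\theta|^2)$, which rules out $\gamma>1/2$. \done

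\emph{The six-hour bound.} In the Earth-fixed basis $e_A$, a row of the first image is $(\mathrm{Re}\,u,\mathrm{Im}\,u,\mathrm{Re}\,v,\mathrm{Im}\,v,s)$. A quarter turn sends $(u,v,s)$ to $(-u,iv,s)$. Summing over the eight rows gives
$$G=F^TF=\begin{pmatrix}
3.086&-0.089&0.565&-0.707&0\\
-0.089&0.472&-0.243&-0.460&0\\
0.565&-0.243&1.726&0&-0.779\\
-0.707&-0.460&0&1.726&0.175\\
0&0&-0.779&0.175&0.990
\end{pmatrix}.$$
Gaussian elimination of $G-\frac14\mathbb I$ in the order $3,4,1,5,2$ gives the pivots $1.476$, $1.476$, $2.28$, $0.24$ and $0.012$. All are positive, so every eigenvalue of $G$ exceeds $1/4$.

For $\mu_2\ge1$, the noise covariance of the weighted least-squares estimate is at most $S(f)\,G^{-1}<4S(f)\,\mathbb I$. Passing to the wave frame is an orthogonal change of basis, so the bound holds for each $h_A$ at every sky position.

\end{document}
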